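\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\title{\bf Counting books and expanded triangles:\\ one proof for four quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi determined asymptotically how many copies of a 4-uniform book, or of the expanded triangle, must appear in a quadruple system whose size slightly exceeds the Tur\'an number. We give one short proof of all four of his results. It starts from the same Tur\'an and stability theorems, but needs neither the hypergraph removal lemma nor a classification of the copies through an edge. For books it also gives the exact minimum.
\end{abstract}

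\section{Introduction}

The Tur\'an number $\ex(n,F)$ of a 4-uniform hypergraph (4-graph) $F$ is the largest size of an $F$-free 4-graph on $n$ vertices. How many copies of $F$ are forced by $\ex(n,F)+q$ edges? For graphs this question goes back to Rademacher, and was developed by Erd\H os \cite{E} and by Lov\'asz and Simonovits \cite{LS}. Mubayi \cite{M3} (see also \cite{M2}) answered it asymptotically, for small $q$, for the three books
\begin{align*}
P_2&=\{123a,123b,abcd\},\\
P_3&=\{123a,123b,123c,abcd\},\\
P_4&=\{123a,123b,123c,123d,abcd\},
\end{align*}
and for the expanded triangle $C_3=\{1234,3456,1256\}$. He treats the four separately, each by the removal lemma, a stability theorem and a case analysis. We treat them together. Our only outside inputs are the Tur\'an and stability theorems for $F$-free 4-graphs, which he also uses.

\begin{definition}
An $F$-free 4-graph with $n$ vertices and $\ex(n,F)$ edges is \emph{extremal}. Let $c(n,F)$ be the least number of copies of $F$ created by adding one edge to an extremal 4-graph.
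\end{definition}

Notation: A hypergraph is identified with its edge set, and a copy of $F$ is a subhypergraph isomorphic to $F$. We write $\#F$ for the number of copies in $\cH$, and $d_{\cH}(S)$ for the number of edges containing $S$. We use $+$ and $-$ for adding and removing one vertex or edge. In a book, $123$ is the \emph{spine}, the edges containing it are the \emph{pages}, and $abcd$ is the \emph{cover}.

\subsection{Books}

A \emph{model} for $P_l$ is given by a vertex partition $V_1\cup\dots\cup V_r$. Its edges are all the quadruples with

$\bullet$ one vertex in each of $r=4$ parts, if $l=2$;

$\bullet$ two vertices in each of $r=2$ parts, if $l=3$;

$\bullet$ an odd number of vertices in each of $r=2$ parts, if $l=4$.

\noindent Models are $P_l$-free, and for large $n$ the extremal 4-graphs are exactly the models of largest size. This was proved by Pikhurko \cite{P} for $l=2$, by F\"uredi, Pikhurko and Simonovits \cite{FPS} for $l=3$, and by F\"uredi, Mubayi and Pikhurko \cite{FMP} for $l=4$.

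\begin{theorem}[Mubayi \cite{M3}]\label{books}
Let $F\in\{P_2,P_3,P_4\}$ and $\e>0$. There are $\delta>0$ and $n_0$ such that, whenever $n>n_0$ and $1\le q<\delta n$, the 4-graphs $\cH$ with $n$ vertices and $\ex(n,F)+q$ edges have these properties.
\begin{enumerate}
\item[(i)] Every such $\cH$ has $\#F\ge(1-\e)\,q\,c(n,F)$.
\item[(ii)] If $\#F<\delta n^4$, then $\cH$ has $q$ distinct edges, each lying in at least $(1-\e)c(n,F)$ copies of $F$ that contain none of the other $q-1$.
\item[(iii)] Some such $\cH$ has $\#F=q\,c(n,F)$.
\end{enumerate}
\end{theorem}

A few more lines remove the error term in (i).

\begin{theorem}\label{exact}
For $F\in\{P_2,P_3,P_4\}$ there are $\delta>0$ and $n_0$ such that, if $n>n_0$ and $1\le q<\delta n$, then $n$ vertices and $\ex(n,F)+q$ edges force at least $q\,c(n,F)$ copies of $F$.
\end{theorem}

Mubayi \cite{M2} conjectured this bound, for fixed $q$, for stable hypergraphs in general. The conjecture fails in every uniformity \cite{LLLW}. We have not seen Theorem \ref{exact} stated before.

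\subsection{Expanded triangle}

The models for $C_3$ are the same as those for $P_4$. They are $C_3$-free, and Frankl \cite{F} showed that the largest of them are asymptotically optimal. Keevash and Sudakov \cite{KS} proved that for large $n$ these are exactly the extremal 4-graphs.

\begin{theorem}[Mubayi \cite{M3}]\label{triangle}
Theorem \ref{books} also holds for $F=C_3$, in the wider range $1\le q<\delta n^2$.
\end{theorem}

Our proof keeps the framework of \cite{M3} and of the Tur\'an papers above: pass to large minimum degree, take the model that fits $\cH$ best, and show that few of its edges are missing at each vertex. Lemma \ref{link}, which carries out the last step, is related to the vertex-extendability of \cite{LMR, HLLYZ}. The double count for $P_4$ in Lemma \ref{poor} is taken from \cite{M3}. Bounding the number of edges outside the model before counting precisely is also an existing idea; it is used for the Fano plane in \cite{M2} and for expansions of color-critical graphs in \cite{Z}.

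The savings have three sources. First, $o(n^4)$ copies can be destroyed by deleting one edge from each, so no removal lemma is needed. Second, it is enough to show that a tenth of the edges outside the model lie in the right \emph{order} of copies. The sharp constant then comes from the definition of $c(n,F)$, and is never computed. Third, one parity argument describes the links for both $P_4$ and $C_3$.

Asymptotic notation refers to a sequence of 4-graphs whose order $n$ tends to infinity, and $n$ is always assumed large.

\section{Counting copies of $F$}

Let $F$ be any of the four 4-graphs. Put $k=3$ for a book and $k=2$ for $C_3$. Then $F$ has $k+4$ vertices, and two of its edges share at least $4-k$ and at most $k$ vertices.

For the three kinds of model, parts of sizes $x_in$ give $(p+o(1))n^4$ edges, where $p$ is respectively
$$x_1x_2x_3x_4,\qquad x_1^2x_2^2/4,\qquad \bigl(1-(x_1-x_2)^4\bigr)/48 .$$
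Each is maximized only when the $x_i$ are equal. So a model with $\ex(n,F)-o(n^4)$ edges is \emph{balanced}, meaning that its parts have size $n/r+o(n)$. In a balanced model all degrees are $(\rho+o(1))n^3$, where $\rho=1/64$, $1/16$, $1/12$ respectively.

Given a model $K$ on the vertex set of $\cH$, write $B=\cH\setminus K$ for the \emph{bad} edges and $M=K\setminus\cH$ for the \emph{missing} ones. If $|\cH|=\ex(n,F)+q$, then
\begin{equation}\label{BM}
|B|-|M|=|\cH|-|K|\ge q.
\end{equation}
All the theorems above will be deduced from the next one.

\begin{theorem}\label{structure}
If $|\cH|>\ex(n,F)$ and $\#F=o(n^4)$, then some balanced model has $|B|=o(n^{4-k})$.
\end{theorem}

We also use that $c(n,F)=\Theta(n^k)$. The upper bound holds because every copy created by a new edge contains that edge. The lower bound is the case $M=\emptyset$ of Lemma \ref{poor} below.

\medskip
\noindent{\bf Proof of Theorems \ref{books} and \ref{triangle}.}
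Suppose that $|\cH|=\ex(n,F)+q$ with $q\ge1$ and $\#F=o(n^4)$. Take $K$ from Theorem \ref{structure}, and let $e\in B$. Since $K$ is balanced, it becomes extremal after $s=o(n)$ moves of a vertex to another part, and we may choose these vertices outside $e$. Each move affects only $O(n^{k-1})$ copies of $F$ in $K+e$, namely those through the moved vertex. Also, an edge of $M$ lies in only $O(n^{2k-4})$ copies in $K+e$, because two edges of $F$ cover at least $8-k$ of its $k+4$ vertices. Hence $e$ is the only bad edge in at least
\begin{equation}\label{count}
c(n,F)-O(sn^{k-1})-O(|M|n^{2k-4})
\end{equation}
copies of $F$ in $\cH$. By (\ref{BM}) we have $|B|\ge q$ and $|M|=o(n^{4-k})$. So (\ref{count}) is $(1-o(1))c(n,F)$, and any $q$ bad edges are as required in (ii).

It follows that (ii) holds, for all $q\ge1$, with some constant $\delta_0$ in place of $\delta$. Otherwise there would be a sequence of counterexamples with $\#F=o(n^4)$. Choose $\delta\le\delta_0$ so small that $\delta n^{4-k}c(n,F)\le\delta_0n^4$. For $q<\delta n^{4-k}$, part (i) is then immediate if $\#F\ge\delta_0n^4$, and otherwise follows from (ii) for $\delta_0$.

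For (iii), take an extremal model and an added edge attaining $c(n,F)$. There are $\Omega(n^4)$ quadruples that meet every part in as many vertices as this edge does, and each of them attains $c(n,F)$. Any one shares at least $4-k$ vertices with only $O(n^k)$ others. So, for small $\delta$, we can greedily pick $q$ of them that pairwise share fewer than $4-k$ vertices. No copy of $F$ contains two of these, so adding them creates exactly $q\,c(n,F)$ copies. \qed

\section{Counting bad edges}

In this section we prove Theorem \ref{structure}. The stability results that we quote come from \cite{P}, \cite{FPS}, \cite{FMP} and \cite{KS}, for $P_2$, $P_3$, $P_4$ and $C_3$ respectively.

\begin{theorem}[Stability]\label{stability}
If an $F$-free 4-graph has $n$ vertices and $\ex(n,F)-o(n^4)$ edges, then some model contains all but $o(n^4)$ of its edges.
\end{theorem}

For a balanced model $K$, let $K_i$ be the family of triples $T$ that form an edge of $K$ with every vertex of $V_i\setminus T$. Thus $|K_i|=(\rho+o(1))n^3$. When $F$ is $P_4$ or $C_3$, call a set \emph{odd} or \emph{even} according to the size of its intersection with $V_1$. Then $K$ consists of the odd quadruples, $K_1$ of the even triples, and $K_2$ of the odd triples.

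The first lemma says that a vertex of large degree fits into one of the parts.

\begin{lemma}\label{link}
Suppose that $\#F=o(n^4)$ and that $K$ is a balanced model with $|K\setminus\cH|=o(n^4)$. Let $v$ be a vertex whose link $L=\{T:T+v\in\cH\}$ has at least $(\rho-o(1))n^3$ triples. Then $|L\setminus K_i|=o(n^3)$ for some $i$.
\end{lemma}

\noindent{\bf Proof.}
A \emph{near copy} is a copy of $F$ containing $v$ whose edges through $v$ are in $\cH$ and whose other edges are in $K$. It either lies in $\cH$ or has an edge in $K\setminus \cH$ that avoids $v$. So the number of near copies is at most
\begin{equation}\label{near}
\#F+O(|K\setminus\cH|\,n^{k-1})=o(n^{k+3}).
\end{equation}
Each construction below produces any given near copy only $O(1)$ times.

\medskip
{\bf Case 1.} $F=P_l$ with $l\in\{2,3\}$.

If $S\in L$ has at least $l$ vertices in some $V_i$, then $S+v$ is the cover of $\Omega(n^3)$ near copies: any triple of $K_i$ disjoint from $S+v$ serves as the spine. By (\ref{near}), $L$ has only $o(n^3)$ such triples. Every other triple belongs to some $K_i$.

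For $j\ne i$, each triple of $K_j$ has $l-1$ vertices in $V_i$. So disjoint triples $T\in L\cap K_i$ and $S\in L\cap K_j$ give a near copy with spine $T$ and cover $S+v$, in which $T+v$ is a page. Only $O(n^5)$ pairs of triples intersect, so (\ref{near}) gives $|L\cap K_i|\,|L\cap K_j|=o(n^6)$. Now choose $i$ with $|L\cap K_i|$ largest.

\medskip
{\bf Case 2.} $F=P_4$ or $F=C_3$.

All sets in this case avoid $v$. For a $(k-1)$-set $R$, a proportion $1/2+o(1)$ of the triples containing $R$ are odd. Let $x_R$ and $y_R$ be the densities of $L$ among the odd and the even triples containing $R$. Since $L$ has density at least $1/2-o(1)$, the average of $x_R+y_R$ is at least $1-o(1)$.

Fix $\alpha>0$. If $\min\{x_R,y_R\}\ge\alpha$, then $R$ gives $\Omega_\alpha(n^4)$ near copies, as follows. For $P_4$, take the spine $R+v$, and form the cover from three vertices $z\in V_1$ and one vertex $z\in V_2$ with $R+z\in L$. For $C_3$, take an odd pair $Z$ and a disjoint even pair $Z'$ with $R\cup Z,\,R\cup Z'\in L$, and use the three pairs $R+v$, $Z$, $Z'$. By (\ref{near}), there are only $o(n^{k-1})$ such sets $R$. As $\alpha$ is arbitrary, $\min\{x_R,y_R\}$ has average $o(1)$. Therefore $|x_R-y_R|$ has average $1-o(1)$.

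Color a triple red if it is an odd member or an even non-member of $L$, and blue otherwise. Among the triples containing $R$, the rarer color has density $(1-|x_R-y_R|)/2+o(1)$, whose average is $o(1)$. Now pick six distinct vertices at random and consider
$$abc,\qquad abc',\qquad ab'c',\qquad a'b'c'.$$
Two consecutive triples contain a common uniformly random $(k-1)$-set $R$, and each is uniform among the triples containing $R$. So with probability $1-o(1)$ both have the majority color of $R$. Hence $abc$ and $a'b'c'$ have the same color with probability $1-o(1)$, which means that one color occurs only $o(n^3)$ times. Since $L\setminus K_1$ is red and $L\setminus K_2$ is blue, the lemma follows. \qed

\medskip
The second lemma concerns only the model.

\begin{lemma}\label{poor}
Let $K$ be a balanced model, and let $M\subset K$ have maximum vertex degree $o(n^3)$. Call a quadruple $e\notin K$ \emph{poor} if $(K\setminus M)+e$ contains fewer than $10^{-5}n^k$ copies of $F$. Then at most $0.9|M|$ quadruples are poor.
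\end{lemma}

\noindent{\bf Proof.} {\bf Case 1.} $F=P_l$.

Suppose that $e$ has at least $l$ vertices in some $V_i$. Use $e$ as the cover, and any triple of $K_i$ disjoint from $e$ as the spine. Only $o(n^3)$ of these $(\rho+o(1))n^3$ spines give a page in $M$, so $e$ is not poor. For $l=2,3$ this accounts for every $e\notin K$.

So let $l=4$ and let $e$ be poor. Then $e$ has two vertices in each part. Take $a\in e$, put $T=e-a$, and let $W=\{w:T+w\in K\setminus M\}$. The set $W$ lies in the part not containing $a$, so any three of its vertices form an edge of $K$ with $a$. This gives at least $\binom{|W|}{3}-d_M(a)$ copies with spine $T$ and with $e$ as a page. Hence $|W|<n/20$, and so $d_M(T)\ge(9/20-o(1))n$.

Summing over the four choices of $a$, each poor quadruple meets at least $(9/5-o(1))n$ edges of $M$ in three vertices. Conversely, an edge of $M$ meets at most $(3/2+o(1))n$ poor quadruples in three vertices, since one of its three vertices in the same part must be replaced by a vertex of the other part. So at most $(5/6+o(1))|M|$ quadruples are poor.

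\medskip
{\bf Case 2.} $F=C_3$.

Call a pair $Y$ \emph{heavy} if $d_M(Y)\ge n^2/10$. There are at most $60|M|/n^2$ heavy pairs, and a vertex $w$ lies in at most $30d_M(w)/n^2=o(n)$ of them.

Split $e\notin K$ into two pairs $Y,Y'$. They have the same parity. Each of the $(1/4+o(1))n^2$ pairs $Z$ of the opposite parity that avoid $e$ gives a copy $\{e,\,Y\cup Z,\,Y'\cup Z\}$ in $K+e$. If neither $Y$ nor $Y'$ is heavy, then at least $(1/20-o(1))n^2$ of these copies avoid $M$. So a poor quadruple has a heavy pair in each of its three splittings. In particular, it contains two heavy pairs with a common vertex. Choosing these two pairs and then the fourth vertex, we find at most $(60|M|/n^2)\cdot o(n)\cdot n=o(1)|M|$ poor quadruples. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{structure}.}
Assume first that $\cH$ has minimum degree at least $(\rho-o(1))n^3$. Choose a model $K$ maximizing $|\cH\cap K|$. Deleting one edge from each copy of $F$ and applying Theorem \ref{stability} shows that $|\cH\cap K|\ge\ex(n,F)-o(n^4)$. So $K$ is balanced and $|M|=o(n^4)$.

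Let $v$ maximize $d_M(v)$, and take $L$ and $i$ from Lemma \ref{link}. Moving $v$ to $V_i$ cannot increase $|\cH\cap K|$, so
$$d_{\cH\cap K}(v)\ge|L\cap K_i|\ge(\rho-o(1))n^3 .$$
Thus $d_M(v)=o(n^3)$, and Lemma \ref{poor} applies. Since $|M|<|B|$ by (\ref{BM}), at least $|B|/10$ bad edges are not poor. Each of these is the only bad edge in at least $10^{-5}n^k$ copies of $F$. Therefore
$$10^{-6}n^k|B|\le\#F=o(n^4),$$
as required.

It remains to justify the assumption on degrees. Define the \emph{excess} of a 4-graph on $m$ vertices as its size minus $\ex(m,F)$. This is at most its number of copies of $F$, since deleting an edge from each copy leaves an $F$-free 4-graph. Choose $\eta=o(1)$ with $\eta\ge1/n$ and $\#F\le\eta^2n^4$. Starting from $\cH$, delete vertices one at a time for as long as some deletion raises the excess by at least $\eta n^3$. The excess starts positive and never exceeds $\eta^2n^4$, so we stop at a 4-graph $\cH'$ on $m\ge(1-\eta)n$ vertices. Its minimum degree is at least
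$$\ex(m,F)-\ex(m-1,F)-\eta n^3\ge(\rho-o(1))m^3,$$
where the inequality comes from adding a vertex to an extremal model of order $m-1$. The first part of the proof now applies to $\cH'$. By (\ref{BM}), the excess of $\cH'$ is $o(n^{4-k})$, which is less than $\eta n^3$. So no vertex was deleted, and $\cH'=\cH$. \qed

\medskip
This completes the proof of Mubayi's theorems.

\section{Counting books exactly}

\noindent{\bf Proof of Theorem \ref{exact}.}
If the theorem fails, there is a sequence of counterexamples with $q=o(n)$, and hence $\#F=o(n^4)$. Take $K$ from Theorem \ref{structure} and put $t=(\ex(n,F)-|K|)+|M|$. Then $q+t=|B|=o(n)$.

A balanced model that is not extremal can be enlarged by moving one vertex. For $P_2$ and $P_3$, move a vertex from a largest part to a smallest one. For $P_4$, parts of sizes $a\le b$ give $ab(n^2-3n+4-2ab)/6$ edges. This is strictly concave in $ab$, which increases with $a$, so a step towards an optimal value of $a$ gains edges.

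Thus we may take $s\le\ex(n,F)-|K|\le t$ in (\ref{count}), and also $|M|\le t$. Summing (\ref{count}) over $B$ gives, for some constant $C$,
$$\#F\ge(q+t)\bigl(c(n,F)-Ctn^2\bigr)=q\,c(n,F)+t\bigl(c(n,F)-C(q+t)n^2\bigr).$$
The last term is nonnegative because $c(n,F)=\Theta(n^3)$ and $q+t=o(n)$. This is a contradiction. \qed

\end{document}
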